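\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\overset{\circ}{g}}
\newcommand{\Pround}{\overset{\circ}{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\title[Finite determinacy of constant $Q$-curvature metrics]{Finite determinacy within the space of complete, constant $Q$-curvature metrics on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete conformal metrics with constant positive $Q$-curvature of order $2m$ on a sphere with $k$ punctures. The case $m=1$ is the singular Yamabe problem, where a solution near one puncture is known to depend on infinitely many free coefficients. We prove that globally only finitely many matter: two metrics that agree to order $C_0n^2$ at the punctures coincide, whatever the number of punctures, their positions and their necksizes. For $m=1,2$ the result extends to arbitrary closed singular sets, and for such sets and $m=1$ we show that the order must grow at least linearly with $n$. Without any nondegeneracy hypothesis, we also embed the entire moduli space in a Euclidean space whose dimension is linear in $k$. The main tool is a Carleman-type estimate weighted by the distance to an arbitrary compact set.
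\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for a metric of constant scalar curvature in a given conformal class; see \cite{LP} for its history. On the sphere it has a singular counterpart, in which one looks for complete solutions on the complement of a closed set. Schoen \cite{Sch1} constructed solutions with any prescribed set of $k\geq 2$ punctures, and Mazzeo and Pacard \cite{MP} gave a second construction. Since then a central aim has been to describe the space of all solutions, and in particular to decide how much of a solution is recorded by its behavior at the punctures.

The same questions arise for the higher order $Q$-curvatures \cite{GJMS}. Throughout we fix integers $m\geq 1$ and $n>2m$, and write
$$\gamma=\frac{n-2m}{2},\qquad \nu=\frac{n+2m}{n-2m},\qquad \kappa=\frac{\Gamma(\frac n2+m)}{\Gamma(\frac n2-m)}.$$
The conformally covariant operator of order $2m$ of the round metric $\gr$ is
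$$\Pround=\prod_{j=1}^m\Big(-\Delta_{\gr}+\big(\tfrac n2+j-1\big)\big(\tfrac n2-j\big)\Big).$$
It is the conformal Laplacian if $m=1$ and the Paneitz operator if $m=2$. The metric $g=U^{2/\gamma}\gr$ has $Q$-curvature $Q_g=\gamma^{-1}U^{-\nu}\Pround U$, so it has the same $Q$-curvature as $\gr$ exactly when
\begin{equation}\label{main_eq}
\Pround U=\kappa U^{\nu}.
\end{equation}
For a nonempty, proper closed set $\Lambda\subset\Ss^n$ we consider the moduli space
$$\M_\Lambda=\big\{g=U^{2/\gamma}\gr:\ U>0\textrm{ solves \eqref{main_eq} and $g$ is complete on }\Ss^n\backslash\Lambda\big\},$$
with the topology of smooth convergence on compact sets. When $\Lambda$ is finite we allow every $m$ and impose no further condition. When $\Lambda$ is infinite we assume that its complement is connected, and either that $m=1$, or that $m=2$ and $g$ has nonnegative scalar curvature.

A \emph{Jacobi field} of $g\in\M_\Lambda$ is a solution of $\Pround\Phi=\nu\kappa U^{\nu-1}\Phi$ on $\Ss^n\backslash\Lambda$. We call it \emph{tempered} if $\Phi=\mathcal O(\dist_{\gr}(\cdot,\Lambda)^{-n})$. The metric $g$ is \emph{nondegenerate} if it has no nonzero Jacobi field with $\Phi/U\in L^2(g)$.

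Suppose that $\Lambda$ has $k$ points. Pollack \cite{Pol} for $m=1$, and Andrade, do \'O and Ratzkin \cite{ADR} for $m=2$, proved compactness when the distances between the punctures and the necksizes stay away from zero. Mazzeo, Pollack and Uhlenbeck \cite{MPU} for $m=1$, and Caju, Ratzkin and Silva Santos \cite{CRS} for $m=2$, showed that $\M_\Lambda$ is locally a real analytic variety of formal dimension $k$, which is a $k$-manifold near each nondegenerate metric. These local descriptions do not bound the actual dimension at a degenerate metric.

The authors of \cite{CRS} ask how well a metric in $\M_\Lambda$ is determined by its asymptotic data, and they give a local answer near nondegenerate metrics. Analysis at a single puncture cannot reduce the question to finitely many data. Indeed, for $m=1$, Han, Hung and Wu \cite{HHW} parametrize the solutions near a puncture by an infinite sequence of spherical harmonics, and they obtain uniqueness from agreement to \emph{infinite} order. Our main theorem says that on the whole sphere a finite order is enough, and that this order depends on nothing but the dimension.

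\begin{thm}\label{det_thm}
There is an absolute constant $C_0$ such that the following holds with $N=C_0n^2$. If $g_0=U_0^{2/\gamma}\gr$ and $g_1=U_1^{2/\gamma}\gr$ belong to $\M_\Lambda$ and
\begin{equation}\label{agree}
\frac{U_1}{U_0}=1+\mathcal O\big(\dist_{\gr}(\cdot,\Lambda)^N\big)\quad\textrm{near }\Lambda,
\end{equation}
then $g_0=g_1$. If $\Lambda$ consists of $k\geq2$ points, it suffices that \eqref{agree} hold at $k-1$ of them. Likewise, a Jacobi field $\Phi$ of $g_0$ with $\Phi/U_0=\mathcal O(\dist_{\gr}(\cdot,\Lambda)^N)$ near $\Lambda$ vanishes identically.
\end{thm}

The constant implicit in \eqref{agree} is arbitrary, and the two metrics need not be close to each other. A quantitative form of the argument realizes the whole moduli space in a Euclidean space.

\begin{thm}\label{emb_thm}
There is $D=D(n,m)$ with the following property. For every set $\Lambda$ of $k\geq2$ points there are $D(k-1)$ points of $\Ss^n\backslash\Lambda$, which may be chosen arbitrarily close to $\Lambda$, such that evaluating $U$ at these points embeds $\M_\Lambda$ in $\R^{D(k-1)}$. Evaluation at the same points is injective on the tempered Jacobi fields of every $g\in\M_\Lambda$. In particular, both $\M_\Lambda$ and the space of $L^2$ Jacobi fields of any of its elements have dimension at most $D(k-1)$.
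\end{thm}

The inverse of the embedding satisfies a weighted Lipschitz estimate whose constant depends only on $n$ and $m$ (Proposition \ref{nodes_prop}). Linear growth in $k$ is optimal, because for $m=1,2$ there are always at least $k$ independent tempered Jacobi fields \cite{MPU,CRS}. Both theorems are uniform as punctures collide, necks pinch off, and arbitrarily long chains of bubbles form between clusters of punctures. To our knowledge they are new even for scalar curvature.

The order in Theorem \ref{det_thm} has to depend on the dimension.

\begin{thm}\label{lower_thm}
Let $m=1$ and $n\geq 11$. There are a round subsphere $\Lambda\subset\Ss^n$ and two distinct metrics in $\M_\Lambda$ that satisfy \eqref{agree} with $N=\frac n2-3$.
\end{thm}

We do not determine the least admissible order when $\Lambda$ is finite. In particular, we neither prove nor use the nondegeneracy of all solutions, which was expected in \cite{MPU}; see also \cite[Section 7]{KMPS}.

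Our proof begins with the Carleman estimate for a power of the distance to one point, which is classical in strong unique continuation \cite{PW,CG,LNW}. That estimate cannot absorb the potential near the other singular points. The new step is to take a supremum over all singular points and all scales, so that the error made near each point is paid for by the estimate centered there. The resulting inequality, Theorem \ref{linear_thm}, holds for every compact set with the same constants. For unique continuation from a smooth boundary at infinity, under vanishing to infinite order, see Mazzeo \cite{Maz}. The use of finitely many determining points goes back to Foias and Temam \cite{FT}.

\section{Preliminaries}

We mostly work in stereographic coordinates, whose pole may or may not lie in $\Lambda$. We let $E=\Lambda\cap\R^n$, which we always take to be nonempty, and we set
$$d(x)=\dist(x,E),\qquad u=\Big(\frac{2}{1+|x|^2}\Big)^{\gamma}U.$$
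Then $g=u^{2/\gamma}\delta$, and \eqref{main_eq} becomes
$$(-\Delta)^mu=\kappa u^\nu\quad\textrm{on }\R^n\backslash E.$$
Jacobi fields transform by the same factor. The difference $\phi=u_1-u_0$ of two solutions satisfies
\begin{equation}\label{lin_eq}
L\phi:=(-\Delta)^m\phi-V\phi=0,\qquad V=\nu\kappa\int_0^1\big((1-t)u_0+tu_1\big)^{\nu-1}dt,
\end{equation}
and a Jacobi field satisfies the same equation with $u_0=u_1$.

\subsection{Delaunay metrics and asymptotics}
This subsection explains the meaning of \eqref{agree} and is not needed in the proofs. The solutions with two punctures $0$ and $\infty$ are the Delaunay solutions $|x|^{-\gamma}v_\epsilon(T-\log|x|)$, where $v_\epsilon$ is periodic and its minimum $\epsilon$ is the necksize \cite{CGS,FK,K}. For $m=1,2$ every metric in $\M_\Lambda$ is asymptotic to one of them at each puncture of a finite set $\Lambda$ \cite{CGS,KMPS,JX,R}. For $m=1$ there is a full expansion \cite{HLL,HHW}
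$$|x|^{\gamma}u(x)=v_\epsilon(T-\log|x|)+\sum_{i\geq1}c_i(x)|x|^{\mu_i},\qquad 1=\mu_1<\mu_2<\cdots\rightarrow\infty,$$
with bounded coefficients $c_i$. Theorem \ref{det_thm} says that the Delaunay asymptotes, together with the finitely many terms having $\mu_i<N$, determine the metric.

\subsection{Some useful theorems}
We need the following convexity theorem for infinite singular sets. It is due to Schoen \cite{Sch2} for $m=1$ and to Chang, Han and Yang \cite[Theorem 1.1]{CHY} for $m=2$.

\begin{thm}[Schoen; Chang, Han and Yang]\label{convex_thm}
Let $g\in\M_\Lambda$, where either $m=1$, or $m=2$ and $g$ has nonnegative scalar curvature. If the closure of a round ball is disjoint from $\Lambda$, then its boundary has positive mean curvature with respect to $g$ and the inward normal.
\end{thm}

We also use interior elliptic estimates in scaled form. Suppose that
\begin{equation}\label{V_bound}
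|V|\leq A^md^{-2m}.
\end{equation}
Then for $x\notin E$ and every function $w$ that is smooth on $\B=\B_{d(x)/4}(x)$,
\begin{equation}\label{interior}
\sum_{j<2m}d(x)^j|\nabla^jw(x)|\leq C\Big(d(x)^{-n}\int_{\B}w^2\Big)^{1/2}+Cd(x)^{2m}\sup_{\B}|Lw|,
\end{equation}
where $C=C(n,m,A)$. Hence, if $L\phi=0$ and $\chi$ is a cutoff function with $|\nabla^j\chi|\leq Cd^{-j}$ for $j\le 2m$, then $L(\chi\phi)$ vanishes outside the support of $\nabla\chi$, and on that support
\begin{equation}\label{commutator}
|L(\chi\phi)(x)|\leq Cd(x)^{-2m}\sup_{\B_{d(x)/4}(x)}|\phi|.
\end{equation}

\section{Carleman estimates}

In this section $E\subset\R^n$ is an arbitrary nonempty compact set, $d$ is the distance to $E$, and $\tau\in\mathbf N+\frac12$. We prove the following estimate.

\begin{thm}\label{linear_thm}
Let $A\geq n$ and $\tau\geq10^4A$. There is $C=C(n,m,A,\tau)$, independent of $E$, such that for every measurable $V$ satisfying \eqref{V_bound} and every $w\in\mathcal C^\infty_c(\R^n\backslash E)$,
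$$\sup\,d^{-\tau}|w|\leq C\sup\,d^{2m-\tau}\big|(-\Delta)^mw-Vw\big|.$$
\end{thm}

We start with the estimate at one point. We allow the exponent to vary slightly, which will let us localize in scale.

\begin{lemma}\label{one_pole}
Let $h:\R\rightarrow\R$ be Lipschitz with $|h'-\tau|\leq\frac14$. For $w\in\mathcal C_c^\infty(\R^n\backslash\{0\})$,
$$\int e^{-2h(\log|x|)}w^2\,\frac{dx}{|x|^n}\leq\frac{16}{\tau^{2m}}\int e^{-2h(\log|x|)}|x|^{4m}|\Delta^mw|^2\,\frac{dx}{|x|^n}.$$
\end{lemma}

\begin{proof}
Let $t=\log|x|$ and expand $w$ in spherical harmonics. On the component of degree $\ell$ the operator $|x|^{2m}\Delta^m$ acts as
\begin{equation}\label{factor}
\prod_{j=0}^{m-1}(\partial_t-\ell-2j)(\partial_t+\ell+n-2-2j).
\end{equation}
Let $\rho$ be an integer, let $y\in\mathcal C_c^\infty(\R)$, and put $z=e^{-h}y$. Then
$$\int z\,e^{-h}(y'-\rho y)\,dt=\int(h'-\rho)z^2\,dt.$$
The function $h'-\rho$ has one sign, and its modulus is at least $|\tau-\rho|-\frac14$. Therefore
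$$\|e^{-h}(\partial_t-\rho)y\|_{L^2}\geq\big(|\tau-\rho|-\tfrac14\big)\|e^{-h}y\|_{L^2}.$$
We apply this to each factor of \eqref{factor} in turn. At most one of the roots $\ell+2j$ is at distance $\frac12$ from $\tau$, and the others are at distance at least $\frac32$. The remaining $m$ roots are at most $2m-n\leq-1$. The product of the constants is thus at least $\tau^m/4$, and the lemma follows by summing over the components.
\end{proof}

Now let $\beta=2\tau+n$. For $q\in E$ and $R>0$ let $\Sigma(q,R)=\{R/2\leq|x-q|\leq R\}$, and define
$$[w]^2=\sup_{q\in E,\ R>0}\ \int_{\Sigma(q,R)}|x-q|^{-\beta}w^2\,dx.$$
This is finite for $w\in\mathcal C_c^\infty(\R^n\backslash E)$. The next lemma shows that $[w]$ controls the potential on every shell, even though the shell may contain many other points of $E$.

\begin{lemma}\label{cover}
If $\beta\geq9n+1$, then for all $w\in\mathcal C_c^\infty(\R^n\backslash E)$, $q\in E$ and $R>0$,
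$$\int_{\Sigma(q,R)}|x-q|^{4m-\beta}d^{-4m}w^2\,dx\leq2^{16m+1}[w]^2.$$
\end{lemma}

\begin{proof}
The part of the shell where $d>R/16$ contributes at most $2^{16m}[w]^2$. Apart from points of $E$, the rest of the shell is the union of the sets
$$F_j=\{x\in\Sigma(q,R):\ 2^{-j-1}R<d(x)\leq2^{-j}R\},\qquad j\geq4.$$
Fix $j$ and choose a maximal $2^{-j}R$-separated subset $\{q_i\}$ of $E\cap\overline{\B}_{2R}(q)$. By comparing volumes, it has at most $(2^{j+2}+1)^n\leq2^{(j+3)n}$ elements. If $x\in F_j$, then a point of $E$ nearest to $x$ lies in $\overline{\B}_{2R}(q)$. Hence for some $i$
$$2^{-j-1}R<|x-q_i|\leq2^{1-j}R.$$
In particular $x\in\Sigma(q_i,2^{-j}R)\cup\Sigma(q_i,2^{1-j}R)$. Moreover $|x-q|\geq2^{j-2}|x-q_i|$ and $|x-q|\leq2^{j+1}d(x)$, so
$$|x-q|^{4m-\beta}d(x)^{-4m}\leq2^{4m(j+1)-\beta(j-2)}|x-q_i|^{-\beta}.$$
The contribution of $F_j$ is therefore at most
$$2\cdot2^{(j+3)n+4m(j+1)-\beta(j-2)}[w]^2.$$
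Since $2m<n$ and $j\geq4$, we have $(j+3)n+4m(j+1)\leq(3j+5)n\leq9n(j-2)$. Thus $F_j$ contributes at most $2^{3-j}[w]^2$, and all the $F_j$ together contribute at most $[w]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear_thm}]
Fix $q\in E$ and $R>0$. We apply Lemma \ref{one_pole} with center $q$ and $h(t)=\tau t+\frac14|t-\log R|$. The weight is then $|x-q|^{-\beta}\omega$, where
$$\omega=\min\Big\{\frac{|x-q|}{R},\frac{R}{|x-q|}\Big\}^{1/2}.$$
On $\Sigma(q,R)$ we have $\omega\geq2^{-1/2}$. The suprema of $\omega$ over the shells $\Sigma(q,2^iR)$, $i\in\mathbf Z$, add up to $2/(1-2^{-1/2})<7$. Since $16\cdot7\sqrt2<13^2$, taking the supremum over $q$ and $R$ gives
\begin{equation}\label{sup_carleman}
[w]\leq13\,\tau^{-m}\sup_{q,R}\Big(\int_{\Sigma(q,R)}|x-q|^{4m-\beta}|\Delta^mw|^2\,dx\Big)^{1/2}.
\end{equation}

Let $H=\sup d^{2m-\tau}|Lw|$, so that
$$|\Delta^mw|\leq A^md^{-2m}|w|+Hd^{\tau-2m}.$$
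We estimate the first term by Lemma \ref{cover}. For the second we use $d\leq|x-q|$ and $\tau\geq2m$, which give
$$\int_{\Sigma(q,R)}|x-q|^{4m-\beta}d^{2\tau-4m}\,dx\leq\int_{\Sigma(q,R)}|x-q|^{-n}\,dx=|\Ss^{n-1}|\log2.$$
Then \eqref{sup_carleman} yields
$$[w]\leq13\sqrt2\,\Big(\frac{256A}{\tau}\Big)^m[w]+CH\leq\frac12[w]+CH,$$
and so $[w]\leq CH$.

Finally, let $x\notin E$ and let $q\in E$ be nearest to $x$. The ball $\B=\B_{d(x)/4}(x)$ lies in $\Sigma(q,d(x))\cup\Sigma(q,2d(x))$, whence
$$d(x)^{-n}\int_{\B}w^2\leq Cd(x)^{2\tau}[w]^2.$$
By \eqref{interior} we conclude that $|w(x)|\leq CHd(x)^\tau$.
\end{proof}

\section{Proof of the determinacy theorems}

We first show that the potential in \eqref{lin_eq} satisfies \eqref{V_bound} with $A$ of order $n^2$. Theorems \ref{det_thm} and \ref{emb_thm} then follow by applying Theorem \ref{linear_thm} with two different choices of cutoff function.

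\subsection{{\it A priori} bounds}

Upper bounds of the type we need appear in \cite{Pol,ADR,JX}. We give a proof because we need the size of the constant, and because for finite $\Lambda$ we make no sign assumption. The methods are standard: a test function argument as in \cite{CGS}, followed by moving spheres in integral form as in \cite{Li,CLO}.

\begin{lemma}\label{two_props}
Let $g\in\M_\Lambda$. In any stereographic coordinates:
\begin{itemize}
\item[(i)] $(-\Delta)^ju\geq0$ on $\R^n\backslash E$ for $0\leq j<m$;
\item[(ii)] if $0<\lambda<d(x)$ and $r=|y-x|$, then $\partial_r(r^\gamma u)\geq0$ on $\partial\B_\lambda(x)$.
\end{itemize}
If $\Lambda$ is finite, then also $\inf U>0$.
\end{lemma}

\begin{proof}
Property (ii) says that $\partial\B_\lambda(x)$ has nonnegative mean curvature in the metric $g$. For infinite $\Lambda$ it therefore follows from Theorem \ref{convex_thm}. In that case (i) is trivial for $m=1$. For $m=2$, nonnegative scalar curvature means that $u^{\frac{n-2}{n-4}}$ is superharmonic, and hence so is $u$.

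Now let $\Lambda$ be finite. Let $\eta$ be a cutoff function on $\Ss^n$ that vanishes within distance $\epsilon$ of $\Lambda$ and equals $1$ beyond distance $2\epsilon$. Put $\xi=\eta^{(n+2m)/2}$. Then $|\Pround\xi|\leq C\xi^{1/\nu}$ where $\eta$ is locally constant, and $|\Pround\xi|\leq C\epsilon^{-2m}\xi^{1/\nu}$ on the transition region. By H\"older's inequality,
$$\kappa\int U^\nu\xi=\int U\Pround\xi\leq C(1+\epsilon^{\sigma})\Big(\int U^\nu\xi\Big)^{1/\nu},\qquad\sigma=\frac{4mn}{n+2m}-2m>0.$$
Thus $U\in L^\nu(\Ss^n)$. For any smooth $\psi$ we now have $\int U\big(\Pround(\xi\psi)-\xi\Pround\psi\big)=\mathcal O(\epsilon^\sigma)$, so \eqref{main_eq} holds on all of $\Ss^n$ in the sense of distributions. The Green's function of $\Pround$ is a positive multiple of the chordal distance raised to the power $-2\gamma$. Hence $\inf U>0$, and in stereographic coordinates
\begin{equation}\label{int_eq}
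u(y)=c\int_{\R^n}|y-z|^{-2\gamma}u(z)^\nu\,dz,\qquad c>0.
\end{equation}
For $j<m$ the function $(-\Delta)^ju$ is a Riesz potential of $\kappa u^\nu$ of order $2(m-j)$, which proves (i).

For (ii), fix $x\notin E$. For $0<\lambda<d(x)$ let
$$u_\lambda(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{2\gamma}u\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big).$$
A change of variables in \eqref{int_eq} gives, for $|y-x|>\lambda$,
\begin{equation}\label{reflect}
u(y)-u_\lambda(y)=\int_{|z-x|>\lambda}K_\lambda(y,z)\big(u^\nu-u_\lambda^\nu\big)(z)\,dz,
\end{equation}
where $0<K_\lambda(y,z)\leq c|y-z|^{-2\gamma}$; see \cite{Li}. Let $G_\lambda=\{|y-x|>\lambda:\ u<u_\lambda\}$ and $w=(u_\lambda-u)\mathbf 1_{G_\lambda}$. Since $u$ is smooth on $\overline{\B}_\lambda(x)$, we have $w\in L^{\nu+1}$. By \eqref{reflect} and the inequalities of Hardy--Littlewood--Sobolev and H\"older,
$$\|w\|_{L^{\nu+1}}\leq C\|u_\lambda\|^{\nu-1}_{L^{\nu+1}(G_\lambda)}\|w\|_{L^{\nu+1}}.$$
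So $G_\lambda$ is empty whenever
\begin{equation}\label{small}
\int_{G_\lambda}u_\lambda^{\nu+1}=\int_{\{y\in\B_\lambda(x):\,u>u_\lambda\}}u^{\nu+1}
\end{equation}
is sufficiently small. In particular it is empty for small $\lambda$.

The set of $\lambda$ for which $G_\lambda=\emptyset$ is closed in $(0,d(x))$. Suppose it contains $\lambda_0$. We cannot have $u\equiv u_{\lambda_0}$, for then $g$ would extend smoothly across $\Lambda$. By \eqref{reflect}, $u>u_{\lambda_0}$ outside the closed ball, and so $u<u_{\lambda_0}$ almost everywhere inside it. By dominated convergence, \eqref{small} tends to zero as $\lambda\rightarrow\lambda_0$. The set is therefore open as well, and $u\geq u_\lambda$ outside $\B_\lambda(x)$ for every $\lambda<d(x)$. Differentiating this inequality at $\partial\B_\lambda(x)$ gives (ii).
\end{proof}

\begin{prop}\label{apriori}
Every $g\in\M_\Lambda$ satisfies
$$\kappa u^{\nu-1}\leq\big(32n(n+4)\big)^md^{-2m}.$$
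\end{prop}

\begin{proof}
Let $y\notin E$, let $e$ be a unit vector, and let $\lambda<d(y)/2$. Applying Lemma \ref{two_props}(ii) to $\B_\lambda(y-\lambda e)$ gives $e\cdot\nabla\log u(y)\geq-\gamma/\lambda$. Hence $|\nabla\log u|\leq2\gamma/d$. The function $f=\kappa u^{\nu-1}=\kappa u^{2m/\gamma}$ thus satisfies $|\nabla\log f|\leq4m/d$. Integrating along rays, we find that $f\geq16^{-m}f(x)$ on $\B=\B_{d(x)/2}(x)$.

Let $\varphi>0$ be the first Dirichlet eigenfunction of $\B$, with eigenvalue $\lambda_1$. Testing with $d(x)^2/4-|y-x|^2$ shows that $\lambda_1\leq2n(n+4)d(x)^{-2}$. For any smooth $v\geq0$ on $\overline\B$, Green's formula gives $\int_\B(-\Delta v)\varphi\leq\lambda_1\int_\B v\varphi$. By Lemma \ref{two_props}(i) we may apply this $m$ times, obtaining
$$16^{-m}f(x)\int_\B u\varphi\leq\int_\B\varphi\,(-\Delta)^mu\leq\lambda_1^m\int_\B u\varphi.$$
The proposition follows.
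\end{proof}

Since $\nu\leq4m+1\leq5^m$, the potential in \eqref{lin_eq} satisfies \eqref{V_bound} with $A=160n(n+4)$. For the rest of this section we fix this $A$, together with
$$\tau=4\cdot10^6n^2+\tfrac12,\qquad N=10^7n^2.$$
As $n\geq3$, we have $\tau\geq10^4A$ and $N\geq\tau+\gamma+1$. We have made no attempt to optimize the numerical factors.

\subsection{Determinacy by asymptotics}

\begin{proof}[Proof of Theorem \ref{det_thm}]
We project from a point outside $\Lambda$. If $\Lambda$ is finite and one puncture is exempt from \eqref{agree}, we project from that puncture instead. In either case $E$ is compact.

Let $\phi$ be either $u_1-u_0$ or the given Jacobi field, so that $L\phi=0$. It is bounded near infinity: for $u_1-u_0$ this follows from Proposition \ref{apriori}, and the Jacobi field is smooth at the pole. Near $E$, the hypothesis and Proposition \ref{apriori} give
$$|\phi|\leq Cu_0d^N\leq Cd^{N-\gamma}\leq Cd^{\tau+1}.$$
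By mollifying characteristic functions we construct $\chi_\epsilon\in\mathcal C_c^\infty(\R^n\backslash E)$ such that $\chi_\epsilon=1$ on $\{3\epsilon\leq d\leq1/\epsilon\}$, $|\nabla^j\chi_\epsilon|\leq Cd^{-j}$, and $\nabla\chi_\epsilon$ is supported in
$$\{\epsilon\leq d\leq3\epsilon\}\cup\{1/\epsilon\leq d\leq3/\epsilon\}.$$
By \eqref{commutator}, the quantity $d^{2m-\tau}|L(\chi_\epsilon\phi)|$ is at most $C\epsilon$ on the first of these sets and at most $C\epsilon^\tau$ on the second. Theorem \ref{linear_thm} now gives $|\chi_\epsilon\phi|\leq C\epsilon d^\tau$. Letting $\epsilon\rightarrow0$, we obtain $\phi\equiv0$.
\end{proof}

\subsection{Embedding the moduli space}

Let $\Lambda=\{p_1,\dots,p_k\}$ with $k\geq2$, and project from $p_k$, so that $E=\{p_1,\dots,p_{k-1}\}$. Choose any radii $r_j>0$ such that $10r_j\leq|p_j-p_l|$ for distinct $j,l<k$. Then $d(x)=|x-p_j|$ on $\B_{5r_j}(p_j)$. For a function $\phi$ we set
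$$S_j=\sup_{r_j/2\leq|x-p_j|\leq2r_j}|\phi|,\qquad S=\max_{j<k}r_j^{-\tau}S_j.$$

\begin{lemma}\label{exterior}
Let $V$ satisfy \eqref{V_bound}. Suppose that $L\phi=0$ outside the balls $\B_{r_j/2}(p_j)$ and that $\phi=\mathcal O(|x|^{2m})$ at infinity. Then $|\phi|\leq CSd^\tau$ outside these balls, where $C=C(n,m)$.
\end{lemma}

\begin{proof}
Let $\chi$ vanish on each $\B_{3r_j/4}(p_j)$ and outside $\B_{2R}(0)$, and let it equal $1$ on the part of $\B_R(0)$ outside the balls $\B_{4r_j/3}(p_j)$. By \eqref{commutator}, the quantity $d^{2m-\tau}|L(\chi\phi)|$ is at most $Cr_j^{-\tau}S_j$ near $p_j$, and it is $\mathcal O(R^{2m-\tau})$ near $|x|=R$. Applying Theorem \ref{linear_thm} and letting $R\rightarrow\infty$ proves the bound outside the balls $\B_{4r_j/3}(p_j)$. On the remaining shells it follows from the definition of $S$.
\end{proof}

Define the weight
$$W(x)=\begin{cases}r_j^\tau\big(r_j/|x-p_j|\big)^{\tau+2\gamma}&\textrm{if }0<|x-p_j|<r_j\textrm{ for some }j,\\ d(x)^\tau&\textrm{otherwise.}\end{cases}$$

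\begin{prop}\label{nodes_prop}
There are a finite set $X\subset\{\frac12\leq|y|\leq2\}$ and a constant $C$, both depending only on $n$ and $m$, with the following property. If $\phi$ is the difference of the conformal factors of two metrics in $\M_\Lambda$, or a tempered Jacobi field of one such metric, then on $\R^n\backslash E$
\begin{equation}\label{stability}
|\phi|\leq CW\max_{j<k,\ y\in X}r_j^{-\tau}|\phi(p_j+r_jy)|.
\end{equation}
\end{prop}

\begin{proof}
In both cases $L\phi=0$. Moreover $\phi=\mathcal O(d^{-n})$ near $E$ and $\phi=\mathcal O(|x|^{2m})$ at infinity. By Lemma \ref{exterior}, $|\phi|\leq CSW$ outside the balls $\B_{r_j}(p_j)$.

To estimate $\phi$ inside such a ball, translate so that $p_j=0$ and consider the Kelvin transform
$$\phi^*(x)=\Big(\frac{r_j}{|x|}\Big)^{2\gamma}\phi\Big(\frac{r_j^2x}{|x|^2}\Big),\qquad|x|\geq\frac{r_j}{2}.$$
It satisfies $(-\Delta)^m\phi^*=V^*\phi^*$, where
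$$|V^*(x)|=\Big(\frac{r_j}{|x|}\Big)^{4m}\Big|V\Big(\frac{r_j^2x}{|x|^2}\Big)\Big|\leq A^m|x|^{-2m},$$
and $\phi^*=\mathcal O(|x|^{2m})$ at infinity. Lemma \ref{exterior}, applied with the one-point set $\{0\}$, gives $|\phi^*(x)|\leq CS_j(|x|/r_j)^\tau$. Transforming back, we conclude that
\begin{equation}\label{by_S}
|\phi|\leq CSW\quad\textrm{on all of }\R^n\backslash E.
\end{equation}

By \eqref{by_S} and \eqref{interior},
$$|\nabla\phi|\leq C_1Sr_j^{\tau-1}\quad\textrm{for }r_j/3\leq|x-p_j|\leq3r_j,$$
where $C_1=C_1(n,m)$. Let $\theta=\min\{\frac1{10},\frac1{2C_1}\}$, and let $X$ be a finite $\theta$-dense subset of $\{\frac12\leq|y|\leq2\}$. Then
$$r_j^{-\tau}S_j\leq r_j^{-\tau}\max_{y\in X}|\phi(p_j+r_jy)|+\frac12S.$$
Taking the maximum over $j$, we find that $S$ is at most twice the maximum in \eqref{stability}. Together with \eqref{by_S} this proves the proposition.
\end{proof}

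\begin{proof}[Proof of Theorem \ref{emb_thm}]
Let $D=\#X$ and use the points $p_j+r_jy$, for $j<k$ and $y\in X$. The radii $r_j$ may be as small as we like. Evaluation at these points is continuous on $\M_\Lambda$. By \eqref{stability} it is injective, both on $\M_\Lambda$ and on tempered Jacobi fields.

If the evaluations of a sequence in $\M_\Lambda$ converge to the evaluation of some $g\in\M_\Lambda$, then \eqref{stability} shows that the conformal factors converge locally uniformly. By elliptic regularity they converge smoothly on compact sets. The evaluation map is thus a homeomorphism onto its image.

It remains to check that a Jacobi field with $\Phi/U\in L^2(g)$ is tempered. This condition means $\int\Phi^2U^{\nu-1}d\mu_{\gr}<\infty$. Since $\inf U>0$ by Lemma \ref{two_props}, we have $\Phi\in L^2(\gr)$. Then \eqref{interior} gives $\Phi=\mathcal O(\dist_{\gr}(\cdot,\Lambda)^{-n/2})$.
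\end{proof}

\begin{rmk}
Proposition \ref{nodes_prop} uses no information about the necksizes or the asymptotic form of the ends. In particular it covers cylindrical ends, as well as all orders $m\geq 3$.
\end{rmk}

\section{A lower bound for the order}

In this section $m=1$, and we prove Theorem \ref{lower_thm}. We compare a product metric with one of its radial conformal deformations, a setting studied by Mazzeo and Smale \cite{MS}. The point is to find a deformation that returns to the product at the fast indicial rate.

\begin{proof}[Proof of Theorem \ref{lower_thm}]
Let $b=\lfloor\frac{n-1}{2}\rfloor\geq5$, and let $\Lambda=\Ss^{b-1}$ be an equatorial subsphere. On its complement,
$$\gr=(\cosh r)^{-2}\big(g_{\Hh^b}+g_{\Ss^{n-b}}\big),$$
where $r$ is the distance from a point of the hyperbolic space $\Hh^b$. The distance to $\Lambda$ is comparable to $e^{-r}$. The metric $v(r)^{2/\gamma}(g_{\Hh^b}+g_{\Ss^{n-b}})$ has scalar curvature $n(n-1)$ exactly when
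\begin{equation}\label{ode}
v''+(b-1)\coth r\;v'+f(v)=0,\qquad f(v)=\kappa|v|^{\nu-1}v-\frac{(n-2)(n-2b)}{4}v.
\end{equation}
The function $f$ is convex on $(0,\infty)$ and has a unique positive zero $\bar v<1$, with $f'(\bar v)=n-2b\in\{1,2\}$. The constant $\bar v$ defines a metric in $\M_\Lambda$.

Let $v_\alpha$ solve \eqref{ode} with $v_\alpha(0)=\alpha$ and $v_\alpha'(0)=0$. Put $F(v)=\int_0^vf$. The energy $\mathcal H=\frac12(v')^2+F(v)$ satisfies $\mathcal H'\leq-(b-1)(v')^2$. Hence each $v_\alpha$ is global and bounded, $v_\alpha'\rightarrow0$, and $v_\alpha$ converges to a zero of $f$.

Let $\mathcal G$ be the set of $\alpha$ for which $v_\alpha$ is positive and converges to $\bar v$. The region $\{v>0,\ \mathcal H<0\}$ is forward invariant, and all solutions in it converge to $\bar v$. So $\mathcal G$ is open. It contains $\bar v$. It does not contain $1$, because $v_1=(\cosh r)^{-\gamma}$ gives the round metric. Let $I=(\bar v,\alpha_*)$ be the maximal interval of this form in $\mathcal G$. The solution $v_{\alpha_*}$ is nonnegative, hence positive by uniqueness. Since $\alpha_*\notin\mathcal G$, it must converge to $0$.

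For $\alpha\in I$ set
$$\lambda=b-2,\qquad w=v_\alpha-\bar v,\qquad h=w'+\lambda w.$$
Note that $\lambda\geq3>f'(\bar v)$ and $\lambda(b-1)-\lambda^2=\lambda$. At any $r>0$ where $h=0$, equation \eqref{ode} gives
\begin{equation}\label{cone}
h'=\big(\lambda(b-1)\coth r-\lambda^2\big)w-f(v_\alpha),
\end{equation}
and the coefficient of $w$ is at least $\lambda$. Choose $\delta>0$ so small that $f(v)<\lambda(v-\bar v)$ whenever $v>\bar v$ and $F(v)<F(\bar v)+\delta$. Consider the two conditions
$$(+)\quad w>0,\ h>0,\ \mathcal H<F(\bar v)+\delta;\qquad\qquad(-)\quad w<0,\ h<0.$$

Each of them persists once it holds. Indeed, $(e^{\lambda r}w)'=e^{\lambda r}h$, so $w$ keeps its sign until $h$ vanishes. At a first zero of $h$, \eqref{cone} gives $h'>0$ in case $(+)$, by the choice of $\delta$. In case $(-)$ convexity gives $f(v_\alpha)\geq f'(\bar v)w$, and so $h'\leq(\lambda-f'(\bar v))w<0$. Both are impossible.

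Let $I_\pm$ be the set of $\alpha\in I$ for which $(\pm)$ holds at some $r$. These sets are open, and they are disjoint by persistence. If $\alpha$ is close to $\bar v$, then $(+)$ holds at $r=0$. If $\alpha$ is close to $\alpha_*$, then $(v_\alpha,v_\alpha')$ passes close to $(0,0)$, where $(-)$ holds. Since $I$ is connected, some $\alpha\in I$ lies in neither set.

For this $\alpha$ we have $\mathcal H<F(\bar v)+\delta$ for all large $r$, and therefore $wh\leq0$ for all large $r$. This says that $(w^2)'\leq-2\lambda w^2$, so
$$\frac{v_\alpha}{\bar v}=1+\mathcal O(e^{-\lambda r}),\qquad\lambda=b-2\geq\frac n2-3.$$
The function $v_\alpha$ is nonconstant and bounded away from zero. It thus defines a second metric in $\M_\Lambda$, which agrees with the product metric to the required order.
\end{proof}

\end{document}
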